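\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sp{{\mathbb S}}
\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\Sch{{\mathcal S}}
\def\Cl{{\mathcal C}}
\def\supp{{\rm supp\,}}
\def\dist{{\rm dist}}
\def\Im{{\rm Im\,}}
\def\Ker{{\rm Ker\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperoperators and Helffer-Sj\"ostrand operators]
{Hyperoperators as functions of Helffer-Sj\"ostrand operators}
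\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andersson, Samuelsson and Sandberg proved that a hyperoperator on $\R$ is of
Helffer-Sj\"ostrand type if and only if it extends to the smooth functions that are
holomorphic at infinity. We show that this extension always exists after a
real-analytic change of variable. Every hyperoperator on $\R^n$ is a linear function
of $n+1$ commuting Helffer-Sj\"ostrand operators, and this number is optimal for $n\ge2$.
We determine the closed sets in $\R^n$ on which all hyperoperators are proper, or
diffeomorphic, images of commuting Helffer-Sj\"ostrand operators. We also determine the
sets on which the resolvent estimates can fail when the variable is kept fixed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how far an unbounded operator with a smooth functional calculus can be
from having a resolvent. Our operators act on a complex Banach space $X$, and
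the bounded ones form the algebra $\L(X)$.

A closed densely defined operator $b$ is called an HS operator if its spectrum is real and
\begin{equation}\label{hs}
\|(z-b)^{-1}\|\le C_K|\Im z|^{-N_K},\quad z\in K\setminus\R,
\end{equation}
for every compact $K\subset\C$. The Cauchy-Green formula then gives a continuous
homomorphism $[b]\colon\D(\R)\to\L(X)$, as shown by Dynkin, \cite{D}, and by Helffer and
Sj\"ostrand, \cite{HeSj}. Andersson, Samuelsson and Sandberg, \cite{ASS}, dispensed with the
resolvent. They call a continuous homomorphism $A\colon\D(\R^n)\to\L(X)$ a
{\it hyperoperator} if
\begin{equation}\label{nondeg}
D_A=\bigcup_\phi\Im A(\phi)\ \text{ is dense},\qquad \bigcap_\phi\Ker A(\phi)=\{0\}.
\end{equation}
It determines a tuple $a=(a_1,\ldots,a_n)$ of closable operators on $D_A$. (Spectral
distributions with unbounded support had been considered earlier by Kritt, \cite{K}.)
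The class of hyperoperators is closed under proper mappings and under tensor products of
commuting members. Already for $n=1$ the closure $\bar a$ may have empty resolvent set.
The theorem that relates the two notions, \cite[Theorem~6.3]{ASS}, which builds on work of
Andersson and Sj\"ostrand, \cite{AS}, says that a hyperoperator on $\R$ comes from an HS
operator precisely when it extends to the algebra $\G$ of smooth functions that are
holomorphic at infinity. We know of no later improvement of this result, and it leaves
open what the remaining hyperoperators look like.

Our first result, Theorem~\ref{main}, is that the extension always exists in a suitable
coordinate. For {\it every} hyperoperator on $\R$ there is a real-analytic
diffeomorphism $f$ of $\R$ such that the closure of $f(a)$ is an HS operator. No
assumption is made on the order or the growth of $A$, or on $X$. Thus the hyperoperators on
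$\R$ are exactly the diffeomorphic images of the HS operators that satisfy \eqref{nondeg}.
On $\R^n$ we find that every hyperoperator has the form
\begin{equation}\label{diff}
a=(b_1-b_0,\ldots,b_n-b_0),
\end{equation}
where $b_0,\ldots,b_n$ are HS operators with commuting resolvents,
see Theorem~\ref{differences}. For $n\ge2$ one cannot in general use fewer than $n+1$ operators, even if
arbitrary smooth functions are allowed in place of differences, see Corollary~\ref{sharp}.

The linear mapping in \eqref{diff} is proper on the spectrum of $b$, but not on $\R^{n+1}$.
One would therefore like to know whether all hyperoperators belong to the class $\Cl$
generated from HS operators by the two operations of \cite{ASS}, proper mappings and tensor
products. This is true for $n=1$ and false for every $n\ge2$, and the obstruction is
topological. Let $\Sigma\subset\R^n$ be closed, $n\ge2$. All hyperoperators with spectrum
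$\Sigma$ belong to $\Cl$ if and only if $\R^n\setminus\Sigma$ contains a curve that tends to infinity,
see Theorem~\ref{proper}. All of them become tuples of commuting HS operators after a change
of coordinates if and only if the curve can be chosen unknotted, see Theorem~\ref{diffeo}. The
two conditions on $\Sigma$ differ only for $n=3$. In \cite[Example~3]{ASS} there is a
hyperoperator on $\R^2$ that is not a tensor product in the given coordinates; we obtain one,
on a Hilbert space, that is not a tensor product in any coordinates.

Finally we keep the coordinate on $\R$ fixed and extend \cite[Theorem~6.3]{ASS} to a statement about
all hyperoperators. The estimate \eqref{hs} holds locally outside a closed set $E\subset\C$ if and only if
$\phi(a)$ is bounded for all smooth $\phi$ that are holomorphic near $E\cup\{\infty\}$. The sets
where \eqref{hs} can fail are exactly the closed sets $E$ for which $E\cup\{\infty\}$ is connected,
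see Theorems~\ref{local} and~\ref{sets}.

\tableofcontents

\section{Notation and basic facts}

Let $A$ be a hyperoperator on $\R^n$. Each $x\in D_A$ satisfies $x=A(\chi)x$ for some
$\chi\in\D(\R^n)$, and for $\phi\in\E(\R^n)=C^\infty(\R^n)$ one puts $\phi(a)x=A(\chi\phi)x$. By
\cite[Proposition~4.1]{ASS}, $\phi(a)$ is a closable operator $D_A\to D_A$, it depends linearly
and multiplicatively on $\phi$, and $\phi\mapsto\phi(a)x$ is continuous on $\E(\R^n)$ for each $x\in D_A$.
For a hyperoperator $B$ we likewise write $\phi(b)$. The norm $\|\phi(a)\|$ may be infinite. When
it is finite, $A(\phi)$ denotes the bounded extension of $\phi(a)$ to $X$.

The spectrum $\sigma(A)$ is the support of the distribution $A$, and $\phi(a)=0$ if $\phi$
vanishes near $\sigma(A)$. We say that $A$ has finite order if its orders on compact sets are
bounded, and that $A$ is temperate if it extends continuously to $\Sch(\R^n)$.

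\subsection{Mappings and tensor products}
We need push-forwards in slightly greater generality than in \cite{ASS}. Let
$F\colon\R^n\to\R^m$ be smooth and suppose that its restriction to $\sigma(A)$ is proper. If
$\psi\in\D(\R^m)$ has support in a compact set $K$, and $\chi\in\D(\R^n)$ is $1$ near
$\sigma(A)\cap F^{-1}(K)$, then $(\psi\circ F)(a)=A(\chi\cdot\psi\circ F)$ on $D_A$. Hence
$$
F_*A(\psi)=A(\psi\circ F)
$$
is a multiplicative distribution. If $\phi\in\D(\R^n)$ and $\psi=1$ on $F(\supp\phi)$, then
$A(\phi)=A(\phi)F_*A(\psi)=F_*A(\psi)A(\phi)$. It follows that $B=F_*A$ is a hyperoperator with
$D_B=D_A$. Clearly $\sigma(B)\subset F(\sigma(A))$, and $\psi(b)=(\psi\circ F)(a)$ for all smooth $\psi$.
If each component $F_j$ is proper on $\sigma(A)$, then
\begin{equation}\label{tensor}
F_*A=(F_1)_*A\otimes\cdots\otimes(F_m)_*A,
\end{equation}
since the two sides agree on products of functions of one variable. The factors in a tensor
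product are always assumed to commute.

A hyperoperator $A$ on $\R$ is of {\it HS type} if $A=[b]$ for an HS operator $b$. In that case $b=\bar a$,
\cite[Proposition~4.5]{ASS}. An {\it HS tuple} on $\R^m$ is a tensor product of $m$
hyperoperators of HS type. The resolvents of the factors of an HS tuple $B$ commute, since on $D_B$
they are functions of $b$.

\subsection{Functions that are holomorphic at infinity}
Let $\iota(\xi)=\xi/|\xi|^2$, and let $\Sp^n=\R^n\cup\{\infty\}$ be the sphere, with $\iota$ as
a chart at infinity. We let $\G(\Sp^n)$ be the algebra of all $\psi\in\E(\Sp^n)$ such that $\psi\circ\iota$
extends holomorphically to a neighborhood of $0$ in $\C^n$. A sequence converges in $\G(\Sp^n)$
if it converges in $\E(\Sp^n)$ and the extensions exist and converge uniformly in a fixed
neighborhood. For $n=1$ we have $\iota(\xi)=1/\xi$, so $\G(\Sp^1)$ is the algebra $\G$ of \cite{ASS}.

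\begin{thm}[{\cite[Theorem~6.3]{ASS}}]\label{old}
For a hyperoperator on $\R$, being of HS type is equivalent to having a continuous
multiplicative extension $\G(\Sp^1)\to\L(X)$.
\end{thm}

\section{Resolvents after a change of variables}\label{change}

In this section $A$ is a fixed hyperoperator on $\R^n$. Take a smooth partition of unity
$\theta_0,\theta_1,\ldots$ with $\theta_k$ supported in $K_k=\{k-1\le|\xi|\le k+1\}$. There are
constants $C_k\ge1$ and integers $M_k\ge1$ such that
$$
\|A(\theta_k\phi)\|\le C_k|\phi|_k,\quad\text{where}\quad
|\phi|_k=\sum_{|\alpha|\le M_k}\frac1{\alpha!}\sup_{K_k}|\partial^\alpha\phi|.
$$
If $A$ has finite order we take all $M_k$ equal. By Leibniz' formula,
$|\phi\psi|_k\le|\phi|_k|\psi|_k$. For $x\in D_A$ the sum $\phi(a)x=\sum A(\theta_k\phi)x$ is finite, so
\begin{equation}\label{sum}
\|\phi(a)\|\le\sum_kC_k|\phi|_k,\quad\phi\in\E(\R^n).
\end{equation}
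For a mapping $u=(u_1,\ldots,u_m)$ we put $|u|_k=\max_j|u_j|_k$.

\begin{df}
A mapping $u$ that is defined and smooth outside a compact subset of $\R^n$ is {\it small} if
$\sum_{k\ge k_0}C_k|u|_k<\infty$ for some $k_0$.
\end{df}

\begin{lma}\label{small}
Let $F\in\E(\R^n,\R^m)$ have no zeros outside a compact set, and assume that $u=\iota\circ F$ is
small. Then $F$ is proper, and $F_*A$ has a continuous multiplicative extension to $\G(\Sp^m)$. If
$A$ has finite order, then $F_*A$ has such an extension to $\E(\Sp^m)$.
\end{lma}

\begin{proof}
Since $C_k\ge1$ we have $|u|_k\to0$, so $F$ is proper. We show that $(\psi\circ F)(a)$ is bounded
and depends continuously on $\psi$. Then $\psi\mapsto A(\psi\circ F)$ is the desired extension, as
it is multiplicative on $D_A$. After subtracting a constant we may assume that $\psi(\infty)=0$.

Suppose that $\Psi=\psi\circ\iota$ is holomorphic and bounded in the polydisc of radius $\delta$.
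Choose $k_\delta$ so that $|u|_k\le\delta/2$ for $k\ge k_\delta$. For these $k$ we have
$\psi\circ F=\Psi\circ u$ on $K_k$. We expand $\Psi$ in its power series, which has no constant term,
and use Cauchy's estimates and the submultiplicativity of $|\cdot|_k$. This gives
$$
|\psi\circ F|_k\le\sup|\Psi|\,\big((1-|u|_k/\delta)^{-m}-1\big)\le c_\delta\sup|\Psi|\,|u|_k,
$$
where $c_\delta$ does not depend on $k$ or $M_k$. By \eqref{sum},
$$
\|(\psi\circ F)(a)\|\le\sum_{k<k_\delta}C_k|\psi\circ F|_k+c_\delta\sup|\Psi|\sum_{k\ge k_\delta}C_k|u|_k,
$$
which proves the first statement. If all $M_k$ equal $M$ and $\Psi$ is merely smooth, the chain rule
gives $|\Psi\circ u|_k\le c\|\Psi\|_{C^{M+1}([-1,1]^m)}|u|_k$ as soon as $|u|_k\le1$, and we conclude in the same way.
\end{proof}

Smallness is a linear condition, so it can be achieved by the summation device familiar from Borel's lemma.

\begin{lma}\label{weight}
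There is a smooth function $q>0$ on $\R^n$, which is a non-increasing function of $|\xi|$, such
that $q$, $q\xi$ and $q\iota$ are small.
\end{lma}

\begin{proof}
Let $\beta\in\D(\R^n)$ be a non-increasing function of $|\xi|$ that equals $1$ on the unit ball, and
put $\beta_j(\xi)=\beta(\xi/j)$ for $j\ge1$. The sum
$$
s_j=\sum_{k\ge2}C_k\big(|\beta_j|_k+|\beta_j\xi|_k+|\beta_j\iota|_k\big)
$$
has only finitely many nonzero terms. The series $q=\sum_j2^{-j}(1+s_j)^{-1}\beta_j$ converges in
$\E(\R^n)$, and its sum has the stated properties.
\end{proof}

To get a real-analytic change of variables we use two classical facts. Given a smooth mapping $f_0$
and numbers $\epsilon_k>0$, there is a real-analytic $f$ with $|f-f_0|_k<\epsilon_k$ for all $k$,
\cite[Lemma~6]{W}. Moreover, the diffeomorphisms of $\R^n$ form an open set in the strong $C^1$ topology,
\cite[Chapter~2, Theorem~1.7]{Hi}.

\begin{thm}\label{main}
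For every hyperoperator $A$ on $\R^n$ there is a real-analytic diffeomorphism $f$ of $\R^n$ such that
$f_*A$ has a continuous multiplicative extension to $\G(\Sp^n)$. In particular, if $n=1$ then $f_*A$ is of
HS type. One can choose $f$ so that $f_*A$ extends continuously to $\E(\Sp^n)$ if and only if $A$ has
finite order.
\end{thm}

\begin{proof}
Let $f_0(\xi)=\xi/q(\xi)$. This mapping takes each half-line from the origin bijectively onto itself, and
its differential is positive definite because $1/q$ is non-decreasing in $|\xi|$. Thus $f_0$ is a
diffeomorphism, and $\iota\circ f_0=q\iota$ is small. Take a real-analytic $f$ so close to $f_0$ that
$f$ is a diffeomorphism and $C_k|\iota\circ f-\iota\circ f_0|_k\le2^{-k}$ for $k\ge2$. Then $\iota\circ f$
is small, and Lemma~\ref{small} provides the extensions. For $n=1$ we then apply Theorem~\ref{old}.
Conversely, a distribution on the compact manifold $\Sp^n$ has finite order, and diffeomorphisms preserve the order.
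\end{proof}

The mapping $f$ has to depend on $A$, since $f_*$ permutes the hyperoperators and some of them are not of
HS type. We now turn to the representation \eqref{diff}. Notice that $A\otimes[0]$ is the
push-forward of $A$ under $\xi\mapsto(\xi,0)$.

\begin{thm}\label{differences}
For every hyperoperator $A$ on $\R^n$ there is a diffeomorphism $\Phi$ of $\R^{n+1}$ such that
$B=\Phi_*(A\otimes[0])$ is an HS tuple, the linear mapping
$$
L(\eta_0,\ldots,\eta_n)=(\eta_1-\eta_0,\ldots,\eta_n-\eta_0)
$$
is proper on $\sigma(B)$, and $A=L_*B$. In particular $a_j=b_j-b_0$ on $D_A=D_B$.
\end{thm}

\begin{proof}
Put $F_0=1/q$ and $F_j=1/q+\xi_j$ for $1\le j\le n$. For large $k$ we have $|q\xi_j|_k\le1/2$, and then
$$
|1/F_j|_k=|q/(1+q\xi_j)|_k\le2|q|_k.
$$
Thus $1/F_0,\ldots,1/F_n$ are small. By Lemma~\ref{small} and Theorem~\ref{old}, each $F_j$ is proper and
$(F_j)_*A$ is of HS type. By \eqref{tensor}, $B=F_*A$ is an HS tuple. Since $L\circ F$ is the identity,
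$L$ is proper on $F(\R^n)\supset\sigma(B)$, and $L_*B=A$. Finally,
$\Phi(\xi,t)=F(\xi)+(t,\ldots,t)$ has the smooth inverse $\eta\mapsto(L\eta,\eta_0-F_0(L\eta))$, and
$\Phi(\xi,0)=F(\xi)$.
\end{proof}

\begin{remark}
If $A$ is temperate and the $\theta_k$ are chosen with uniformly bounded derivatives, then $M_k$ can be
taken constant and $C_k$ of polynomial growth. Lemma~\ref{weight} then holds with
$q=(1+|\xi|^2)^{-N}$ for large $N$. So in this case $f$ can be taken to be a polynomial mapping, and the $b_j$ to be
polynomials in $a$.
\end{remark}

\section{A hyperoperator with small commutant}

In a representation $a=F(b)$ the operators $b_j$ need not be functions of $a$; we only know that they commute
with $a$. To rule out such representations we must therefore control all operators that commute with $A$.
The triangular coupling below is in the spirit of an example of Larson and Wogen, \cite{LW}.

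\begin{prop}\label{rigid}
Let $\Sigma\subset\R^n$ be a closed set whose set of accumulation points is unbounded. Then there are a separable
Hilbert space $X$, a temperate hyperoperator $A$ with $\sigma(A)=\Sigma$, and nonzero functionals
$\delta_\xi\in X^*$, $\xi\in\Sigma$, with the following property. If $T\in\L(X)$ commutes with all $A(\phi)$,
$\phi\in\D(\R^n)$, then
$$
\delta_\xi\circ T=\widehat T(\xi)\delta_\xi,\quad\xi\in\Sigma,
$$
where $\widehat T$ is continuous on $\Sigma$ and has a finite limit at infinity. For $T=A(\phi)$ we have
$\widehat T=\phi|_\Sigma$.
\end{prop}

\begin{proof}
Fix an integer $s>n/2+1$, and let $W$ be the Hilbert space of restrictions to $\Sigma$ of functions in the
Sobolev space $H^s(\R^n)$, with the quotient norm. The test functions are dense in $W$. The supremum norm and the
Lipschitz constant of $u\in W$ are at most $C\|u\|_W$.

Let $P\subset\Sigma$ be maximal with the property that
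$|y-y'|\ge(1+\max(|y|,|y'|))^{-1}$ for distinct $y,y'\in P$. By maximality,
\begin{equation}\label{net}
\dist(\xi,P)\le(1+|\xi|)^{-1},\quad\xi\in\Sigma.
\end{equation}
The ball $|\xi|\le R$ contains at most $C(1+R)^{2n}$ points of $P$. Enumerate $P$ as $y_1,y_2,\ldots$ with
$|y_k|$ non-decreasing. Then $k\le C(1+|y_k|)^{2n}$ and $|y_k-y_{k+1}|\ge(2+|y_k|)^{-1}$. Choose distinct accumulation
points $p_k$ of $\Sigma$ with $|p_k|\ge|y_{k+1}|+1$. The difference of two bump functions of radius
$(2+|y_k|)^{-1}$ gives $\phi_k\in\D(\R^n)$ such that
$$
\phi_k(y_k)=1,\quad\phi_k(y_{k+1})=-1,\quad\phi_k(p_k)=0,\quad\|\phi_k\|_W\le C(1+|y_k|)^s.
$$
Put
$$
w_k=k^2\|\phi_k\|_W,\qquad\mu_k(u)=w_k\big(u(y_k)+u(y_{k+1})\big).
$$
On $X=W\oplus\ell^2$ we define $A(\phi)(u,v)=(\phi u,v')$, where
\begin{equation}\label{defA}
v'_k=\phi(p_k)v_k+\mu_k(\phi u)-\phi(p_k)\mu_k(u).
\end{equation}
Since $kw_k\le C(1+|y_k|)^{6n+s}$ and $|y_k|\le|y_{k+1}|\le|p_k|$, the last two terms are bounded by
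$Ck^{-1}\|u\|_W\sup(1+|\xi|)^{6n+s}|\phi|$. Hence $A$ maps $\Sch(\R^n)$ continuously into $\L(X)$.

A vector $(u,v)$ is determined by $u$ and the numbers $\lambda_k=v_k-\mu_k(u)$, and $A(\phi)$ multiplies $u$ by
$\phi$ and $\lambda_k$ by $\phi(p_k)$. Therefore $A$ is multiplicative, the $A(\phi)$ have no common kernel, and
$\sigma(A)=\Sigma$. If $u$ has compact support and $v$ has finite support, then all but finitely many $\lambda_k$
vanish, so $(u,v)$ is fixed by some $A(\chi)$. Such vectors are dense, and thus $A$ is a hyperoperator. We let
$\delta_\xi(u,v)=u(\xi)$.

Now let $T$ commute with $A$. Suppose that $A(\phi)(u,v)=\phi(p_k)(u,v)$ for all $\phi$. Then $u$ vanishes outside $p_k$,
and so $u=0$ because $p_k$ is not isolated in $\Sigma$. It follows that this joint eigenspace is spanned by $(0,e_k)$,
where $e_k$ is the $k$th unit vector. Consequently $(0,e_k)$ is an eigenvector of $T$, and
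$$
T(u,v)=\big(T_0u,\ (T_ku+t_kv_k)_{k\ge1}\big)
$$
with $t_k\in\C$, $T_0\in\L(W)$, and functionals $T_k$ of norm at most $\|T\|$. The operator $T_0$ commutes with
multiplication by test functions, so $\chi T_0\phi=\phi T_0\chi$ for $\phi,\chi\in\D(\R^n)$. By density, $T_0$ is multiplication
by a function $\widehat T$, which equals $T_0\chi$ where $\chi=1$. Letting $\chi$ run through the translates of a
fixed cut-off function, we see that $\widehat T$ is uniformly continuous.

Take $\chi=1$ on $\supp\phi_k$, and compare the $k$th coordinates in the equality
$TA(\phi_k)(\chi,0)=A(\phi_k)T(\chi,0)$. As $\phi_k(p_k)=\mu_k(\phi_k)=0$, formula \eqref{defA} gives
$$
T_k\phi_k=\mu_k(\phi_k\widehat T)=w_k\big(\widehat T(y_k)-\widehat T(y_{k+1})\big).
$$
Hence $|\widehat T(y_k)-\widehat T(y_{k+1})|\le\|T\|/k^2$, so $\widehat T(y_k)$ converges. By \eqref{net} and
uniform continuity, $\widehat T$ has a limit at infinity.
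\end{proof}

Let $B$ be a hyperoperator on $\R^m$ and let $F\colon\R^m\to\R^n$ be smooth. We write $a=F(b)$ if
$A(\phi)=(\phi\circ F)(b)$ on $D_B$ for all $\phi\in\D(\R^n)$. This holds when $A=F_*B$, but we do not assume here that
$F$ is proper.

\begin{lma}\label{section}
Let $A$ be as in Proposition~\ref{rigid} and suppose that $a=F(b)$. Then there is a continuous proper mapping
$g\colon\Sigma\to\R^m$ such that $F(g(\xi))=\xi$. If $B=B_1\otimes\cdots\otimes B_r$, and $g=(g_1,\ldots,g_r)$ is the
corresponding decomposition, then there is a $j$ such that $|g_j(\xi)|\to\infty$ when $\xi\to\infty$ in $\Sigma$.
\end{lma}

\begin{proof}
If $\psi\in\E(\R^m)$ and $\psi(b)$ is bounded, then $B(\psi)$ commutes with $A$. For $\xi\in\Sigma$, the mapping
$\psi\mapsto\widehat{B(\psi)}(\xi)$ is a multiplicative scalar distribution on $\R^m$. It is nonzero, since $\delta_\xi$ does not
vanish on the dense space $D_B$. Hence it is the evaluation at a point $g(\xi)$. Multiplying by a test function that is $1$ at
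$g(\xi)$, we find that
\begin{equation}\label{symbol}
\widehat{B(\psi)}=\psi\circ g
\end{equation}
whenever $\psi(b)$ is bounded. In particular $\psi\circ g$ is continuous for all test functions $\psi$, so $g$ is continuous. With
$\psi=\phi\circ F$ we get $\phi=\phi\circ F\circ g$ on $\Sigma$. Thus $F\circ g$ is the identity, which implies that $g$ is proper.

In the case of a tensor product, \eqref{symbol} gives $\widehat{B_j(\psi)}=\psi\circ g_j$ for each test function $\psi$ on
the $j$th factor, so $\psi\circ g_j$ has a limit at infinity. If $g_j$ has a finite cluster value $c$ at infinity, choose
$\psi$ with $\psi(c)=1$. Then $\psi\circ g_j\to1$, and so $g_j$ is bounded. Thus each $g_j$ is either bounded or tends to infinity,
and since $g$ is proper they are not all bounded.
\end{proof}

It follows that the number of operators in Theorem~\ref{differences} is optimal.

\begin{cor}\label{sharp}
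For $n\ge2$ there is a temperate hyperoperator $A$ on $\R^n$, acting on a separable Hilbert space, such that $a=F(b)$ is
impossible for HS tuples $B$ on $\R^m$ with $m\le n$, whatever the smooth mapping $F$.
\end{cor}

\begin{proof}
Take $\Sigma=\R^n$ in Proposition~\ref{rigid}. If $a=F(b)$, then $g\colon\R^n\to\R^m$ is continuous, injective and proper.
By invariance of domain, $m=n$ and the image of $g$ is open. It is also closed, so $g$ is surjective. Since $n\ge2$,
each $g_j$ then has an unbounded zero set, which contradicts Lemma~\ref{section}.
\end{proof}

\section{Images of tensor products}

For a given space $X$, let $\Cl$ be the smallest class of hyperoperators, on the spaces $\R^m$, $m\ge1$, that contains those of HS type and is
closed under tensor products and under proper smooth mappings $\R^m\to\R^{m'}$. By Theorem~\ref{main} it contains all
hyperoperators on $\R$. In this section we assume that $n\ge2$.

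A {\it ray} in $\R^n$ is a smooth properly embedded copy of $[0,\infty)$. It is {\it unknotted} if some diffeomorphism of
$\R^n$ takes it to a straight half-line. An open set that contains a continuous curve tending to infinity also contains
a ray: replace the curve by a locally finite polygon, erase the loops, and round the corners.

If the accumulation points of a closed set $\Sigma$ form a bounded set, then $\Sigma$ is countable outside a ball, so
its complement contains a straight half-line. When we look for rays in $\R^n\setminus\Sigma$ we may therefore assume that
Proposition~\ref{rigid} applies. We write $\Sigma_R=\{\xi\in\Sigma;\ |\xi|\ge R\}$.

\begin{thm}\label{proper}
For a closed set $\Sigma\subset\R^n$, $n\ge2$, the following are equivalent.

\smallskip
\noindent (a)\quad $\R^n\setminus\Sigma$ contains a ray.

\smallskip
\noindent (b)\quad Every hyperoperator with spectrum in $\Sigma$, on any Banach space, is the image of an HS tuple under a
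proper smooth mapping $\R^{n+1}\to\R^n$.

\smallskip
\noindent (c)\quad Every temperate hyperoperator with spectrum $\Sigma$ on a separable Hilbert space belongs to $\Cl$.
\end{thm}

\begin{proof}
Assume (a). Join the origin to the end point of the ray by a segment. For large $R$ the resulting curve avoids
$\Sigma_R$. Choose points $c_0=0,c_1,c_2,\ldots$ on it that tend to infinity, and open balls $V_k$ of radius at most $1$ with
$c_{k-1},c_k\in V_k$ and $\overline V_k\cap\Sigma_R=\emptyset$. Let $\tau_k$ be a diffeomorphism of $\R^n$ that is the identity
outside $V_k$ and takes $c_k$ to $c_{k-1}$. The mapping $\tau_1\circ\cdots\circ\tau_k$ vanishes only at $c_k$, and on any
compact set it is independent of $k$ for large $k$. Its limit $v$ is therefore smooth and has no zeros, and $v(\xi)=\xi$ near
$\Sigma_R$. Let $\chi\in\D(\R^{n+1})$ be $1$ on the ball of radius $R+1$, and put
$$
G(\xi,t)=\chi(\xi,t)\xi+\big(1-\chi(\xi,t)\big)\sqrt{|\xi|^2+t^2}\,\frac{v(\xi)}{|v(\xi)|}.
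$$
Then $G\colon\R^{n+1}\to\R^n$ is smooth and proper, and $G(\xi,0)=\xi$ near $\Sigma$. If $\sigma(A)\subset\Sigma$, and $B$ and
$\Phi$ are as in Theorem~\ref{differences}, we get $A=G_*(A\otimes[0])=(G\circ\Phi^{-1})_*B$. This proves (b), and (b)
clearly implies (c).

Assume (c), and let $A$ be as in Proposition~\ref{rigid}. Like every member of $\Cl$, it has the form $F_*B$, where
$F\colon\R^m\to\R^n$ is proper and either $m=1$ or $B=B_1\otimes B_2$. Let $g$ be given by Lemma~\ref{section}, and choose $\rho$ so that
$F(\eta)\ne0$ for $|\eta|>\rho$. We claim that for some $R\ge1$ the inclusion $F\circ g\colon\Sigma_R\to\R^n\setminus\{0\}$ is
homotopic to a constant. If $m=1$ this holds because $g(\Sigma_R)$ lies in the two half-lines $|\eta|>\rho$ for large $R$, and
$\R^n\setminus\{0\}$ is connected. In the other case we may assume, by the lemma, that $|g_1|>\rho$ on $\Sigma_R$. We deform
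$g_2$ linearly to a constant of length greater than $\rho$, and then $g_1$ to $0$. This homotopy stays in $\{|\eta|>\rho\}$,
so the claim follows when we compose with $F$.

By Borsuk's homotopy extension theorem, $\xi/|\xi|$ extends from $\Sigma_R$ to a continuous field of unit vectors on
$\R^n$. Approximating it, we get a smooth $u\colon\R^n\to\R^n$ with $|u|=1$ everywhere and $u(\xi)\cdot\xi\ge|\xi|/2$ on $\Sigma_R$. We now
argue as in Hirsch's proof of the no-retraction theorem, see \cite[Chapter~3]{Hi}. The mapping
$$
H(\xi,t)=(1-t)\xi+tu(\xi),\quad(\xi,t)\in\R^n\times[0,1],
$$
satisfies $|H|\ge1/2$ when $\xi\in\Sigma_R$ and when $t=1$. By Sard's theorem it has a regular value $y$ with $|y|<1/2$. Then
$H^{-1}(y)$ is a one-dimensional manifold, closed in $\R^n\times[0,1]$, whose only boundary point is $(y,0)$. The
component of this point is a properly embedded copy of $[0,\infty)$. Its projection to $\R^n$ tends to infinity and avoids
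$\Sigma_R$, so eventually it avoids $\Sigma$. Thus (a) holds.
\end{proof}

\begin{thm}\label{diffeo}
For a closed set $\Sigma\subset\R^n$, $n\ge2$, the following are equivalent.

\smallskip
\noindent (a)\quad $\R^n\setminus\Sigma$ contains an unknotted ray.

\smallskip
\noindent (b)\quad Every hyperoperator with spectrum in $\Sigma$, on any Banach space, is the image of an HS tuple under a
diffeomorphism of $\R^n$.

\smallskip
\noindent (c)\quad Every temperate hyperoperator with spectrum $\Sigma$ on a separable Hilbert space is the image of a tensor
product of two hyperoperators under a diffeomorphism of $\R^n$.
\end{thm}

\begin{proof}
Assume (a), with $\Sigma\ne\emptyset$, and write $\xi=(\xi',t)\in\R^{n-1}\times\R$. After a diffeomorphism, $\Sigma$ avoids $\{(0,t);\ t\le0\}$.
Choose a smooth function $\kappa>0$ on $\R$ such that $\kappa(t)\,\dist((0,t),\Sigma)\ge|t|$ for $t\le0$. Then
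$$
\eta=\kappa(t)\xi',\qquad s=t+3\sqrt{1+|\eta|^2}
$$
are global coordinates on $\R^n$. On $\Sigma$ we have $t\ge-|\eta|$, and hence $s\ge2|\eta|$. Each component of the diffeomorphism
$F=(s+\eta_1,\ldots,s+\eta_{n-1},s)$ is thus at least $s/2\ge|\eta|$ on $\Sigma$, and so it is proper on $\Sigma$. If
$\sigma(A)\subset\Sigma$, then $F_*A$ is a tensor product of $n$ hyperoperators on $\R$ by \eqref{tensor}. Applying
Theorem~\ref{main} to each factor we obtain (b), and (b) implies (c).

Assume (c) and apply it to the hyperoperator of Proposition~\ref{rigid}, so that $A=F_*(B_1\otimes B_2)$. In Lemma~\ref{section}
we then have $g=F^{-1}|_\Sigma$, and we may assume that $|g_1|\to\infty$. The subspace $\{\eta_1=0\}$ meets $F^{-1}(\Sigma)$ in a
bounded set, so it contains a half-line that avoids $F^{-1}(\Sigma)$. The image of this half-line under $F$ is the required ray.
\end{proof}

For $n\ne3$ every ray in $\R^n$ is unknotted, see \cite{CKS} and the summary in \cite[Section~1]{CMRS}. In these dimensions
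all six conditions in the two theorems are therefore equivalent. In $\R^3$ they are not.

\begin{ex}
Fox and Artin, \cite[Example~1.2]{FA}, constructed an arc in $\Sp^3$ that is locally polygonal except at one end point, and
whose complement is not locally simply connected at that point. Place the point at infinity and round the corners. We get a
ray $r$, a compact set $K$, and loops $\gamma_j$ in $\R^3\setminus(r\cup K)$ that tend to infinity and are not contractible in
$\R^3\setminus(r\cup K)$. Let $N$ be a closed regular neighborhood of $r$ that avoids the loops, and let $\Sigma$ be the
complement of the interior of $N$. Then $\R^3\setminus\Sigma$ contains the ray $r$.

Suppose that it also contains an unknotted ray $r'$. Then the $\gamma_j$ bound singular discs $\Delta_j$ in
$\R^3\setminus r'$ that tend to infinity. Identify $N$ with a closed half-space, with coordinate $x$, and prolong $r'$ by a
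segment to the origin in $\partial N$. Call the resulting curve $c$. The linking number with the union of $c$ and its mirror
image defines a class in $H^1(N\setminus c,\Z)$, which restricts to a generator on $\partial N\setminus\{0\}$. Hence $x/|x|$ extends
from $\partial N\setminus\{0\}$ to a continuous mapping $\vartheta$ from $N\setminus c$ to the unit circle in $\partial N$.
The mapping that equals $|x|\vartheta(x)$ on $N\setminus c$ and the identity outside $N$ is continuous from $\R^3\setminus c$ to
$\Sigma$, and it tends to infinity at infinity. For large $j$ it takes $\Delta_j$ to a singular disc in $\Sigma\setminus K$ with
boundary $\gamma_j$, a contradiction. So $\Sigma$ satisfies the conditions of Theorem~\ref{proper} but not those of
Theorem~\ref{diffeo}.
\end{ex}

\section{Resolvents in a fixed coordinate}

Let $A$ be a hyperoperator on $\R$ and put $r_z(\xi)=1/(z-\xi)$. For non-real $z$ the operator $z-a$ is a bijection of $D_A$
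with inverse $r_z(a)$. Hence $z$ is in the resolvent set of $\bar a$ if and only if $r_z(a)$ is bounded, and then
$(z-\bar a)^{-1}=A(r_z)$, cf.\ \cite[Proposition~5.7]{ASS}.

\begin{df}
We let $E(A)$ be the closed set of all points in $\C$ that have no neighborhood in which an estimate
$\|r_w(a)\|\le C|\Im w|^{-N}$ holds for non-real $w$.
\end{df}

Thus $E(A)$ is empty if and only if $\bar a$ is an HS operator. In that case $A=[\bar a]$, since the Cauchy-Green formula represents
$\phi(a)x$ for $x\in D_A$, see \cite[Section~6]{ASS}. In general $E(A)$ plays a role similar to that of the exceptional set in Vasilescu's
theory of residually decomposable operators, \cite{V}.

Given $\chi\in\D(\R)$, we put
$$
R_w=\big((1-\chi)r_w\big)(a),\quad w\in\C\setminus\supp(1-\chi).
$$
For each $x\in D_A$, the function $w\mapsto R_wx$ is holomorphic in this set.

\begin{lma}\label{tail}
Let $z\in\C\setminus\supp(1-\chi)$. Then $z\notin E(A)$ if and only if $R_z$ is bounded, and in that case $\|R_w\|$ is uniformly
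bounded for $w$ near $z$.
\end{lma}

\begin{proof}
Since $A$ has finite order near $\supp\chi$, we have $\|(\chi r_w)(a)\|\le C|\Im w|^{-N}$ locally in $\C$. We may therefore replace
$r_w(a)$ by $R_w$ in the definition of $E(A)$.

Suppose that $R_z$ is bounded. Choose $h\in\E(\R)$ that equals $r_z$ on $\supp(1-\chi)$. It differs from $(1-\chi)r_z$ by a test
function, so both $h$ and $h(a)$ are bounded. For $w$ near $z$,
$$
(1-\chi)r_w=\sum_{j\ge0}(z-w)^jh^j(1-\chi)r_z
$$
with convergence in $\E(\R)$. Hence $\|R_w\|\le2\|R_z\|$ for $w$ near $z$, and $z\notin E(A)$.

Conversely, suppose that $\|R_w\|\le C|\Im w|^{-N}$ near $z$, with $N$ a positive integer. Only real $z$ need to be considered. On a small
circle $|w-z|=\epsilon$ we have $|(w-z)^2-\epsilon^2|=2\epsilon|\Im w|$. The maximum principle, applied to
$((w-z)^2-\epsilon^2)^NR_wx$ for $x\in D_A$, gives $\|R_z\|\le C(2/\epsilon)^N$.
\end{proof}

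For a closed set $E\subset\C$, let $\G_E$ be the algebra of functions that are defined and smooth on $\Sp^1=\R\cup\{\infty\}$, and
also defined and holomorphic in a neighborhood of $E\cup\{\infty\}$ in the Riemann sphere. Convergence means convergence in
$\E(\Sp^1)$ together with uniform convergence in a fixed such neighborhood. The case $E=\emptyset$ of the next result is
Theorem~\ref{old}, because any multiplicative extension of $A$ agrees with $\phi(a)$ on $D_A$.

\begin{thm}\label{local}
Let $A$ be a hyperoperator on $\R$ and let $E\subset\C$ be closed. Then $E(A)\subset E$ if and only if $\phi(a)$ is bounded for all
$\phi\in\G_E$. In that case $\phi\mapsto A(\phi)$ is a continuous homomorphism $\G_E\to\L(X)$.
\end{thm}

\begin{proof}
Let $z\notin E$. Take $\chi=0$ if $z$ is not real, and otherwise let $\chi$ be $1$ near $z$ and have support outside $E$. Then
$(1-\chi)r_z$, extended by $r_z$ near $E\cup\{\infty\}$, belongs to $\G_E$. If it gives a bounded operator, then $z\notin E(A)$ by
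Lemma~\ref{tail}.

Conversely, assume that $E(A)\subset E$, and let $\phi\in\G_E$ be holomorphic in the open set $U\supset E\cup\{\infty\}$. Choose a cycle
$\Gamma$ in $(U\cap\C)\setminus E$ that winds once around each point of the compact set $\C\setminus U$. Take $\rho$ so that $|z|<\rho$ on
$\Gamma$, and let $\chi=1$ on $[-\rho,\rho]$. By Cauchy's formula,
$$
\phi=\chi\phi+\phi(\infty)(1-\chi)-\frac1{2\pi i}\int_\Gamma\phi(z)(1-\chi)r_z\,dz
$$
on $\R$, and the integral converges in $\E(\R)$. By Lemma~\ref{tail}, $\|R_z\|$ is bounded on $\Gamma$. Therefore
$$
\|\phi(a)\|\le\|A(\chi\phi)\|+C\big(|\phi(\infty)|+\sup_\Gamma|\phi|\big),
$$
where $\chi$, $\Gamma$ and $C$ depend on $U$ but not on $\phi$. This gives boundedness and continuity.
\end{proof}

To describe the possible sets $E(A)$ we use a theorem of Herrero, \cite{He}: a normal operator on a separable infinite-dimensional Hilbert space is a
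norm limit of nilpotent operators if and only if its spectrum is connected and contains $0$.

\begin{thm}\label{sets}
A closed set $E\subset\C$ equals $E(A)$ for some hyperoperator $A$ on $\R$ if and only if $E\cup\{\infty\}$ is connected. One can
then let $A$ act on a separable Hilbert space.
\end{thm}

\begin{proof}
If $E(A)\cup\{\infty\}$ is not connected, there is a bounded open set $V$ that meets $E(A)$ while $\partial V$ does not. Let $\chi=1$ near
$\overline V\cap\R$. By Lemma~\ref{tail}, $\|R_z\|$ is bounded on $\partial V$. The maximum principle for $R_zx$, $x\in D_A$, gives the
same bound in $V$. By the lemma again, $V$ does not meet $E(A)$, a contradiction.

Now let $E\cup\{\infty\}$ be connected. Its open $1/k$-neighborhood in the spherical metric is connected, and remains so when $\infty$
is removed. Joining finitely many points in it by arcs, we obtain compact connected sets $\Gamma_k\subset\C$ that converge to
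$E\cup\{\infty\}$ in the spherical Hausdorff metric and contain real points $t_k\ge k$. Let $N_k$ be a normal operator on $\ell^2$ with
spectrum $\Gamma_k$. By Herrero's theorem there is an operator $a_k$ such that $\|a_k-N_k\|\le1/k$ and $a_k-t_k$ is nilpotent. Since $t_k\to\infty$,
$$
A(\phi)=\bigoplus_k\sum_j\frac{\phi^{(j)}(t_k)}{j!}(a_k-t_k)^j
$$
is a hyperoperator on the Hilbert sum of these spaces. Fix $z\in\C$ and $\chi$ as in Lemma~\ref{tail}. The operator $R_z$ is bounded on each
summand, and for large $k$ it equals $(z-a_k)^{-1}$ on the $k$th one. Moreover,
$$
\|(z-a_k)^{-1}\|^{-1}=\inf_{\|x\|=1}\|(z-a_k)x\|
$$
differs from $\dist(z,\Gamma_k)$ by at most $1/k$. Thus $R_z$ is bounded if and only if $z\notin E$, and so $E(A)=E$.
\end{proof}

\begin{cor}
A hyperoperator $A$ on $\R$ is of HS type as soon as $\bar a$ has a resolvent that satisfies \eqref{hs} on the compact subsets of the
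exterior of some disc. On the other hand, there is a hyperoperator on a Hilbert space for which $\bar a$ has real spectrum but
\eqref{hs} fails near every real point.
\end{cor}

\begin{proof}
In the first case $E(A)$ is bounded, and hence empty by Theorem~\ref{sets}. For the second statement take $E=\R$.
\end{proof}

\end{document}
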